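\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\keyword}[1]{\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{A Kochen-Specker system has at least 11 orthogonal bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kochen-Specker (KS) system is a finite set of directions in~$\mathbb R^3$
from which it is impossible to select pairwise non-orthogonal directions that
meet every orthogonal basis in the set. Uijlen and Westerbaan proved that such
a system has at least 22 vectors, and later computer searches raised this
to~25. The other usual measure of size is the number of bases, for which these
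results give the lower bound~9.

We prove that a KS system has at least 11 bases, however many vectors it has.
The proof uses areas of spherical polygons and no computer search. It also
shows that at least 33 pairs of disjoint bases are joined by an orthogonality.
We deduce that a KS system has at least 45 orthogonal pairs, and that it has
more than 25 vectors unless its bases overlap in at least eight places. We do
not raise the unconditional bound of 25 on the number of vectors.
\end{abstract}

\section{Introduction}

\subsection{The experiment}

The squared spin components of a spin~1 particle along three pairwise
orthogonal directions can be measured together. One of the three results is
zero and the other two are not; this is the SPIN axiom of Conway and
Kochen~\cite{ck}. Kochen and Specker~\cite{ks} showed that the results cannot
be fixed in advance as a function of the direction alone, and that finitely
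many directions suffice to see this.

By a \keyword{point} we mean a direction in~$\mathbb R^3$, represented by a
unit vector up to sign.

\begin{dfn}
Let~$S$ be a finite set of points. A \keyword{triad}, or basis, of~$S$ is a
set of three pairwise orthogonal points of~$S$. A \keyword{010-coloring} is a
map $S\to\{0,1\}$ which takes the value~$1$ exactly once on each triad and at
most once on each orthogonal pair. If there is none, $S$ is a
\keyword{Kochen-Specker (KS) system}.
\end{dfn}

The smallest known KS system, due to Conway and Kochen~\cite{qtcm}, has 31
vectors and 17 triads. The system of Peres~\cite{peres} has 33 vectors and 16
triads. The lower bound on the number of vectors was raised to~18 by Arends,
Ouaknine and Wampler~\cite{aow}, to~22 by Uijlen and Westerbaan~\cite{uw},
to~24 by Kirchweger, Peitl and Szeider~\cite{kps} and by Li, Bright and
Ganesh~\cite{lbg}, and to~25 by Li and Ganesh~\cite{lg}. Bu, Wu and
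Xu~\cite{bwx} obtained~25 for complex vectors too. Each of these proofs is an
exhaustive search.

A triad is one setting of the apparatus. For this reason the number of triads
has been advocated as the physically relevant size of a KS
system~\cite{lbpc,cabello}. Cabello~\cite{cabello} found a complex system with
14 triads. Much less is known from below. Points that lie in no triad can be
deleted from a KS system, so the bound of 25 vectors implies that there are at
least 9 triads. We know of no better bound in the literature. To obtain~11 in
the same way, one would have to prove that the system of Conway and Kochen is
optimal.

\subsection{Overview}

Call two disjoint triads \keyword{linked} if a point of one is orthogonal to a
point of the other.

\begin{thm}\label{thm:main}
If a KS system has~$t$ triads and~$\ell$ linked pairs of triads, then
\[
  \ell\ge 33 \qquad\text{and}\qquad 18t+\ell>225 .
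\]
In particular, it has at least 11 triads.
\end{thm}

We choose a direction at random and select in every triad the point nearest to
it. In Subsection~\ref{sec:links} we show that this yields a 010-coloring
unless the points selected in two disjoint triads are orthogonal. In
Section~\ref{sec:bound} we estimate the probability of that event, prove the
theorem, and derive its consequences for the numbers of vectors and of
orthogonal pairs. One geometric lemma is postponed to Section~\ref{sec:tri}.
The proof of Theorem~\ref{thm:main} uses none of the computations cited above.

The closest earlier argument is that of Williams and Constantin~\cite{wc}.
They rotate a large colorable subset of the sphere at random, and conclude
that a KS system has at least 10 \emph{vectors}. Partial colorings by polar
caps were studied before by Appleby~\cite{appleby} and
Granstr\"om~\cite{granstrom}. We owe to these papers the ideas of coloring by
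distance to a pole and of choosing the pole at random. The difference is that
our coloring is adapted to the given finite set.

\subsection{Triads and links}\label{sec:links}

Fix a KS system~$S$ with~$t$ triads and~$\ell$ linked pairs. We have $t\ge1$,
since otherwise all points could be colored~$0$. Exactly one point is
orthogonal to two given distinct points. As noted in~\cite{aow}, the
orthogonality graph of~$S$ therefore has no cycle of length four.

\begin{dfn}
A \keyword{link} is a pair $\{(A,x),(B,y)\}$, where~$A$ and~$B$ are disjoint
triads and $x\in A$ is orthogonal to $y\in B$. Its \keyword{ends} are $(A,x)$
and~$(B,y)$. The point~$y$ is the \keyword{partner} of the end~$(A,x)$. Ends
of different links are always counted as different.
\end{dfn}

\begin{fact}\label{fact:links}
There are exactly~$\ell$ links, and $\ell\le\binom t2$.
\end{fact}
\begin{proof}
Suppose two different orthogonal pairs $x,y$ and $x',y'$ join the disjoint
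triads~$A$ and~$B$. By symmetry assume $y\ne y'$. If $x\ne x'$, then
$x,y,y',x'$ is a cycle of length four. If $x=x'$, then $x,y,y'',y'$ is one,
where~$y''$ is the third point of~$B$.
\end{proof}

For a unit vector~$v$, the \keyword{height} of a point~$x$ is
$h(x)=|\langle v,x\rangle|$. The points of~$S$ have distinct heights
unless~$v$ lies on one of finitely many great circles. We disregard this null
set throughout. The highest point of a triad is its \keyword{leader}. A link
$\{(A,x),(B,y)\}$ is \keyword{active} at~$v$ if~$x$ leads~$A$ and~$y$
leads~$B$.

\begin{prop}\label{prop:active}
At every~$v$, some link is active.
\end{prop}
\begin{proof}
Suppose none is. Go through the leaders in order of \emph{increasing} height.
Color a leader~$1$ unless it is orthogonal to a point already colored~$1$.
Color all remaining points~$0$. No two orthogonal points get color~$1$. To
reach a contradiction, we show that every triad~$A$ contains a point of
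color~$1$.

Let~$x$ lead~$A$, and suppose~$x$ has color~$0$. Then~$x$ is orthogonal to a
lower point~$y$ of color~$1$, which leads some triad~$B$. As~$x$ is higher
than~$y$, we have $x\notin B$. As no link is active, there is a point
$u\in A\cap B$. If $u\ne y$, then~$x$ is orthogonal to two points of~$B$ and
so must be the third, which is false. Hence $y=u\in A$.
\end{proof}

\section{An improved lower bound}\label{sec:bound}

All angles and spherical distances are in degrees. We write~$|U|$ for the
rotation invariant measure of a subset~$U$ of the sphere, normalized so that
\emph{the whole sphere has measure~$180$}. By the Gauss--Bonnet formula, a
convex spherical polygon whose exterior angles sum to~$\alpha$ has measure
$(360-\alpha)/4$. In particular, a triangle with angular excess~$E$ has
measure~$E/4$.

We first sort the ends of the links by position. The points orthogonal to a
point~$x$ form a circle~$x^\perp$ of length~$180$.

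\begin{dfn}
Let $A=\{x,a,b\}$ be a triad. The points~$a$ and~$b$ cut~$x^\perp$ into two
open arcs of length~$90$. A \keyword{slot} is a triple $\sigma=(A,x,I)$,
where~$I$ is one of these arcs. An end~$(A,x)$ belongs to~$\sigma$ if its
partner lies in~$I$. If~$\sigma$ has $k=k(\sigma)$ ends, their partners
cut~$I$ into pieces of lengths $g_0,\dots,g_k$, the \keyword{gaps}
of~$\sigma$. Coinciding partners give gaps of length~$0$.

Let~$D_\sigma$ be the set of those~$v$ for which~$x$ leads~$A$ and the partner
of some end in~$\sigma$ is higher than~$x$.
\end{dfn}

There are~$6t$ slots, and $\sum_\sigma k(\sigma)=2\ell$. For $0\le g\le90$ put
\[
  \eps(g)=\arccos\frac{1+\cos g}{2}=2\arcsin\frac{\sin(g/2)}{\sqrt2}.
\]
Then $\eps(0)=0$, $\eps(90)=60$ and $\eps'(g)=(2+\tan^2(g/2))^{-1/2}$.
So~$\eps$ is increasing and concave, and $\eps(g)\le g/\sqrt2$. We shall use
the following values:
\begin{equation}\label{eq:values}
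\begin{gathered}
  \eps(13)<9.183,\qquad \eps(22.5)<15.859,\qquad 21<\eps(30)<21.0906,\\
  \eps(38.5)<26.963,\qquad 31.399<\eps(45)<31.4 .
\end{gathered}
\end{equation}

\begin{prop}\label{prop:area}
A slot~$\sigma$ with gaps $g_0,\dots,g_k$ has
$|D_\sigma|=\eps(g_0)+\dots+\eps(g_k)-60$.
\end{prop}
\begin{proof}
For a finite set $Y\subset x^\perp$ that contains~$a$ and~$b$, consider the
convex spherical polygon
\[
  C(Y)=\{v:\ \langle v,x\rangle\ge|\langle v,y\rangle|
          \text{ for all }y\in Y\}.
\]
Its central projection to the plane $\langle v,x\rangle=1$ is circumscribed
about a unit circle, which it touches at the vectors $x\pm y$ with $y\in Y$.
Thus each arc between consecutive points of~$Y$ gives two vertices. If the arc
has length~$g$, the sides at such a vertex have inward unit normals
$(x-y)/\sqrt2$ and $(x-y')/\sqrt2$ with $\langle y,y'\rangle=\cos g$. Their
inner product is $(1+\cos g)/2$, so the exterior angle is~$\eps(g)$. It
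follows that
\[
  |C(Y)\cup-C(Y)|=180-\sum\eps(g),
\]
where the sum runs over the arcs into which~$Y$ cuts~$x^\perp$. Now let~$Y$
consist of~$a$, $b$ and the partners of the ends in~$\sigma$. Then~$D_\sigma$
is the union of $C(\{a,b\})\setminus C(Y)$ and its antipodal image. Subtract
the two measures.
\end{proof}

Concavity and~\eqref{eq:values} give these strict upper bounds for a slot
with~$k\ge1$ ends:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
  k & 1 & 2 & 3 & \text{any}\\ \hline
  |D_\sigma|< & 2.8 & 3.272 & 3.436 & 3.64
\end{array}
\end{equation}
For $k=0$ the set~$D_\sigma$ is empty.

The sets~$D_\sigma$ cover the sphere, and in fact smaller sets do.

\begin{dfn}
For a slot $\sigma=(A,x,I)$, let~$E_\sigma$ be the set of those~$v$ for which
\begin{enumerate}
\item some end in~$\sigma$ belongs to an active link, and
\item every such end has its partner higher than~$x$.
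\end{enumerate}
\end{dfn}

\begin{prop}\label{prop:cover}
We have $E_\sigma\subseteq D_\sigma$ and $\sum_\sigma|E_\sigma|\ge180$.
\end{prop}
\begin{proof}
The inclusion is immediate. Given~$v$, there is an active link by
Proposition~\ref{prop:active}. Among all ends~$(A,x)$ of active links, choose
one with~$h(x)$ least. Then $v\in E_\sigma$ for the slot~$\sigma$ of that end.
\end{proof}

These estimates do not yet exclude ten triads. There might be thirty slots
with one end and thirty with two, and $30(2.8+3.272)>180$. We need to lower
the number~$3.272$ to~$3.2$, at least on average.

\begin{prop}\label{prop:refined}
$\displaystyle\sum_\sigma|E_\sigma|<\sum_\sigma\bigl(2.4+0.4\,k(\sigma)\bigr)$.
\end{prop}

The proof rests on two lemmas. The first says that only slots with two ends
and nearly equal gaps can exceed their share.

\begin{dfn}
A slot is \keyword{single} if it has one end and both gaps exceed~$13$. It is
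\keyword{double} if it has two ends and all three gaps lie strictly
between~$13$ and~$45$. All other slots are \keyword{slack}.

The \keyword{angle} of an end~$(A,x)$ is the distance from its partner to the
nearest point of~$A$; it is at most~$45$. If~$e$ is an end with
angle~$\varphi$ in a double slot with middle gap~$\gamma$, its \keyword{debt}
is
\[
  c(e)=0.041-0.002\,(\gamma-30)_+-0.004\,(\varphi-30)_+ ,
\]
where $r_+=\max(r,0)$.
\end{dfn}

The angles of the two ends in a double slot are its two outer gaps. Every end
in a single or double slot has angle greater than~$13$.

\begin{lem}\label{lem:slots}
Let~$\sigma$ be a slot with~$k$ ends.
\begin{enumerate}
\item If~$\sigma$ is single, then $|D_\sigma|<2.4+0.4k$.
\item If~$\sigma$ is slack, then $|D_\sigma|<2.4+0.4k-0.041k$.
\item If~$\sigma$ is double, with ends~$e$ and~$e'$, then
      $|D_\sigma|<2.4+0.4k+c(e)+c(e')$.
\end{enumerate}
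\end{lem}
\begin{proof}
Part~1 is contained in~\eqref{eq:table}, and so is part~2 for $k\ge3$. For
$k=0$ it is trivial. A slack slot with $k=1$ has a gap $g\le13$. Since
$1/\sqrt3\le\eps'\le1/\sqrt2$, we get
\[
  |D_\sigma|=\eps(g)-\bigl(\eps(90)-\eps(90-g)\bigr)
  \le13\bigl(1/\sqrt2-1/\sqrt3\bigr)<2 .
\]
A slack slot with $k=2$ has a gap~$g$ with $g\le13$ or $g\ge45$. By concavity,
$|D_\sigma|\le\eps(g)+2\eps(45-g/2)-60$. The right side is concave in~$g$ and
largest at $g=30$. By~\eqref{eq:values} it is less than~$3.118$ both at $g=13$
and at $g=45$. This proves part~2.

For part~3 we need a quantitative form of concavity. Put $T=\tan(g/2)$. Then
$\pi g/360\le T\le1$ and $(1+T^2)^2\ge(1+T^2/2)^3$, so
\[
  -\eps''(g)=\frac{\pi}{180}\cdot\frac{T(1+T^2)}{2(2+T^2)^{3/2}}
  \ge\Bigl(\frac{\pi}{180}\Bigr)^2\frac{g}{8\sqrt2}\ge6\lambda g,
  \qquad\text{where }\lambda=4.4\cdot10^{-6}.
\]
Hence $\eps(g)+\lambda g^3$ is concave and lies below its tangent at~$30$.
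That is,
\[
  \eps(g)\le\eps(30)+\eps'(30)(g-30)-\lambda(g+60)(g-30)^2 .
\]
For $g>13$ we have $\lambda(g+60)>0.0003$. The three numbers $g_i-30$ sum to
zero. Put $\delta=\sum_i(g_i-30)_+$. One of the three numbers is~$\pm\delta$
and the other two sum to~$\mp\delta$, so
$\sum_i(g_i-30)^2\ge\frac32\delta^2$. Therefore
\[
  |D_\sigma|<3.272-0.00045\,\delta^2<3.282-0.004\,\delta=3.2+c(e)+c(e').
\]
The second inequality holds because $0.004^2<4\cdot0.00045\cdot0.01$.
\end{proof}

The second lemma provides parts of $D_\sigma\setminus E_\sigma$ with which to
pay the debts. It is proved in Section~\ref{sec:tri}.

\begin{lem}\label{lem:tri}
Let $\{(A,x),(B,y)\}$ be a link whose end~$(B,y)$ has angle $\psi\ge13$. Let
$z\in x^\perp$ be at distance~$g$ from~$y$, and suppose that
\[
  13\le g<45\le\theta\le\min(60,\,90-\psi).
\]
Then there is a subset~$\Delta$ of the sphere with
$|\Delta|\ge0.002(\theta-g)-0.0095$ such that, for $v\in\Delta$,
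\begin{enumerate}
\item[(i)] $h(z)>h(x)>h(y)$;
\item[(ii)] $y$ leads~$B$;
\item[(iii)] $h(w)<h(x)$ for every $w\in x^\perp$ outside the open arc of
      length~$\theta$ that starts at~$y$ and passes through~$z$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:refined}]
Call a link \emph{tight} if one of its ends is in a double slot and the other
is in a single or double slot. Let~$C$ be the sum of the debts of those ends
in double slots that belong to tight links. Any other end in a double slot has
debt at most~$0.041$, and the opposite end of its link is in a slack slot.
Summing Lemma~\ref{lem:slots} over all slots therefore gives
\[
  \sum_\sigma|D_\sigma|<\sum_\sigma\bigl(2.4+0.4\,k(\sigma)\bigr)+C .
\]
It remains to show that $\sum_\sigma|D_\sigma\setminus E_\sigma|\ge C$.

Consider a tight link. Let its end $e=(A,x)$ have angle~$\varphi$ and lie in a
double slot~$\sigma$ with middle gap~$\gamma$. Let its other end $f=(B,y)$
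have angle~$\psi$ and lie in the slot~$\tau$. Let~$y'$ be the partner of the
second end in~$\sigma$.

For $45\le\theta\le\min(60,90-\varphi,90-\psi)$, apply Lemma~\ref{lem:tri}
with $z=y'$ and $g=\gamma$, and call the resulting set~$\Delta_e(\theta)$.
Going from~$y$ through~$y'$, we first meet a point of~$A$ at distance
$90-\varphi\ge\theta$. So on~$\Delta_e(\theta)$ the point~$x$ leads~$A$,
by~(iii). By~(i), the partner~$y'$ is higher than~$x$ and the partner~$y$ is
lower. By~(ii), the link under consideration is active. Thus
\[
  \Delta_e(\theta)\subseteq D_\sigma\setminus E_\sigma .
\]
We assign two sets to the link.

\begin{enumerate}
\item Suppose~$\tau$ is double, with middle gap~$\gamma'$. Take
\[
  \theta=\min(60,90-\varphi,90-\psi)\ge60-(\varphi-30)_+-(\psi-30)_+ .
\]
We use $\Delta_e(\theta)\subseteq D_\sigma\setminus E_\sigma$ and, with the
roles of the ends exchanged,
$\Delta_f(\theta)\subseteq D_\tau\setminus E_\tau$. Their measures add up to
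at least
\[
  0.002(2\theta-\gamma-\gamma')-0.019\ge c(e)+c(f).
\]

\item Suppose~$\tau$ is single. The first set is~$\Delta_e(45)$. For the
second, apply Lemma~\ref{lem:tri} with $\theta=45$ and $g=\varphi$, taking
for~$z$ the point of~$A$ nearest to~$y$. On the resulting set~$\Delta'$, the
point~$y$ leads~$B$ and~$x$ is higher than~$y$, so
$\Delta'\subseteq D_\tau$. Also $h(z)>h(x)$ there, so~$x$ does not lead~$A$
and the only link with an end in~$\tau$ is inactive. Hence
$\Delta'\subseteq D_\tau\setminus E_\tau$. The two measures add up to at least
\[
  0.002(90-\gamma-\varphi)-0.019\ge c(e).
\]
\end{enumerate}

Finally, the sets placed in one slot do not overlap. A single slot receives at
most one set. A double slot with partners~$y$ and~$y'$ receives at most two.
By~(i), we have $h(y')>h(x)>h(y)$ on one of them and $h(y)>h(x)>h(y')$ on the
other. Summing over the tight links gives
$\sum_\sigma|D_\sigma\setminus E_\sigma|\ge C$.
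\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:table} we have $|D_\sigma|\le2.8\,k(\sigma)$.
Proposition~\ref{prop:cover} then gives $180\le5.6\,\ell$, so $\ell\ge33$.
Propositions~\ref{prop:cover} and~\ref{prop:refined} give
\[
  180<2.4\cdot6t+0.4\cdot2\ell=0.8\,(18t+\ell),
\]
so $18t+\ell>225$. If $t\le10$, Fact~\ref{fact:links} would give
$18t+\ell\le180+45=225$.
\end{proof}

We turn to the number of vectors. Let~$t_x$ be the number of triads that
contain~$x$, and call $s=\sum_{x\in S}(t_x-1)_+$ the \keyword{overlap} of~$S$.

\begin{cor}\label{cor:vectors}
A KS system with overlap~$s$ has at least $33-s$ vectors. In particular, it
has at least 26 vectors if $s\le7$, and at least 31 if $s\le2$.
\end{cor}
\begin{proof}
The union of the triads has $3t-s$ points, and $t\ge11$.
\end{proof}

The next corollary is the only result here that relies on a computation,
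namely the theorem of Li and Ganesh~\cite{lg} that every KS system
in~$\mathbb R^3$ has at least 25 vectors. Together with the known minimum
degree of three~\cite{aow,uw}, that theorem gives 38 orthogonal pairs.

\begin{cor}
A KS system has at least 45 orthogonal pairs.
\end{cor}
\begin{proof}
We may assume that no proper subset of~$S$ is a KS system. Let~$S$ have~$n$
points and~$m$ orthogonal pairs. Every point is orthogonal to at least three
others. Indeed, a 010-coloring of the remaining points would extend to a point
with at most two neighbors: give it color~$0$ if it lies in no triad, and the
color its triad requires otherwise.

Let~$x$ have~$d$ neighbors. It lies in at most $\lfloor d/2\rfloor$ triads.
For each of them, the two slots at~$x$ have at most $d-2$ distinct partners
between them. Gaps of length~$0$ contribute nothing in
Proposition~\ref{prop:area}, so~\eqref{eq:table} also holds with~$k$ the number
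of distinct partners. The sum of~$|D_\sigma|$ over all slots at~$x$ is
therefore at most
\[
  \lfloor d/2\rfloor\,\min\bigl(2.8(d-2),\,7.28\bigr)\le8.4\,d-22.4 .
\]
Here equality holds for $d=3$ and $d=4$, while for $d\ge5$ we have
$3.64\,d\le8.4\,d-22.4$. Summing over~$x$ and using
Proposition~\ref{prop:cover}, we find $180\le16.8\,m-22.4\,n$. Since $n\ge25$,
this gives $m\ge740/16.8>44$.
\end{proof}

\section{A spherical triangle}\label{sec:tri}

The set in Lemma~\ref{lem:tri} will be a triangle together with its antipodal
image.

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
Choose orthonormal coordinates with $x=(1,0,0)$ and $y=(0,1,0)$. Write
\[
  z_\alpha=(0,\cos\alpha,\sin\alpha),\qquad
  u_\alpha=(\cos\alpha,0,\sin\alpha).
\]
After reversing the third axis if necessary, $z=z_g$. After reversing the
first axis if necessary, $B=\{y,u_{90-\psi},u_{-\psi}\}$. Let~$\Delta_0$ be
the set of unit vectors $v=(X,Y,Z)$ with
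\begin{equation}\label{eq:tri}
  Y\cos g+Z\sin g\;>\;X\;>\;Y\;>\;X\cos\theta+Z\sin\theta,
\end{equation}
and let $\Delta=\Delta_0\cup-\Delta_0$. Since $g<\theta$, each of the vectors
\begin{gather*}
  P=(1,1,\tan(g/2)),\qquad Q=(1,1,\tan(\theta/2)),\\
  R=(\sin g+\cos g\sin\theta,\ \sin\theta+\sin g\cos\theta,\
     1-\cos g\cos\theta)
\end{gather*}
turns two of the inequalities~\eqref{eq:tri} into equalities and satisfies the
remaining one. So~$\Delta_0$ is the open spherical triangle with vertices in
the directions of~$P$, $Q$ and~$R$. In particular, $X,Y,Z>0$ on~$\Delta_0$.

\emph{The heights.} It suffices to take $v\in\Delta_0$. Property~(i) is part
of~\eqref{eq:tri}. Write $(Y,Z)=r(\cos\omega,\sin\omega)$ with $r>0$. The last
two inequalities in~\eqref{eq:tri} give $Z\sin\theta<Y(1-\cos\theta)$, and the
first gives $X<r$. Thus
\[
  0<\omega<\theta/2\le30\qquad\text{and}\qquad Z<Y<X<r .
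\]
If $\theta\le\alpha\le180$, then $\omega\le\alpha-\omega\le180-\omega$, and
\[
  h(z_\alpha)=r\,|\cos(\alpha-\omega)|\le r\cos\omega=Y<X .
\]
This is~(iii).

For~(ii), note that $Z/X<\tan\theta$. So $X\cos\alpha+Z\sin\alpha$ is positive
and decreasing for $\theta\le\alpha\le90$. As $90-\psi\ge\theta$, the last
inequality in~\eqref{eq:tri} yields $h(u_{90-\psi})<Y$. For the other point
of~$B$ we use
\[
  \cos\omega+\sin\omega\sin\psi\ge\cos\psi\qquad(0\le\omega\le30).
\]
The left side is concave in~$\omega$, so it is enough to check the endpoints.
The case $\omega=0$ is clear. The case $\omega=30$ follows from $\psi\ge13$
and $\cos30+\frac12\sin13>0.978>\cos13$. Consequently
\[
  -Y<-Z<X\cos\psi-Z\sin\psi<r(\cos\psi-\sin\omega\sin\psi)\le r\cos\omega=Y .
\]
Hence $h(u_{-\psi})<Y$, and~$y$ leads~$B$.

\emph{The area.} The inward unit normals to the sides of~$\Delta_0$ are
$(z_g-x)/\sqrt2$, $(x-y)/\sqrt2$ and $(y-u_\theta)/\sqrt2$. Taking inner
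products shows that the interior angles at~$P$ and~$Q$ are $p=\eps(g)$ and
$q=\eps(\theta)$. Note that $p+q\le105/\sqrt2<90$. Put $d=\theta-g$, so that
$0<d\le47$. The side~$PQ$ has length
\[
  b=\arctan\frac{\tan(\theta/2)}{\sqrt2}-\arctan\frac{\tan(g/2)}{\sqrt2}
  \ge\frac{d}{\sqrt8},
\]
because $\alpha\mapsto\arctan(\tan(\alpha/2)/\sqrt2)$ has derivative at
least~$1/\sqrt8$.

Let~$E$ be the angular excess of~$\Delta_0$. The angle at~$R$ is
$180-(p+q-E)$, and the spherical law of cosines for angles gives
\[
  \sin p\,\sin q\,(1-\cos b)=\cos(p+q-E)-\cos(p+q)
  \le\frac{\pi E}{180}\,\sin(p+q).
\]
An angle of $d/\sqrt8$ degrees is less than~$0.3$ radians, so
$1-\cos b\ge(1-0.3^2/12)(\pi d/180)^2/16$. We obtain
\[
  E\ge\frac{180}{\pi}\cdot\frac{1-\cos b}{\cot p+\cot q}
   \ge\frac{0.00108\,d^2}{\cot p+\cot q}.
\]
By~\eqref{eq:values}, $\cot q\le\cot\eps(45)<1.64$. As~$\eps$ is increasing
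and concave with $\eps(30)>21$, we have $p\ge0.7\min(g,30)$, and so
$\cot p\le180/(\pi p)<82/\min(g,30)$. There are two cases.

\begin{enumerate}
\item If $g\ge30$, then $E\ge0.00024\,d^2\ge0.004\,d-0.019$, because
      $0.004^2<4\cdot0.00024\cdot0.019$.
\item If $13\le g\le30$, then $g(45-g)\ge3.4\,(82+1.64\,g)$: the difference is
      concave in~$g$ and positive at both endpoints. Since $d\ge45-g$, it
      follows that
      \[
        E\ge0.00108\cdot3.4\,d\ge0.004\,d-0.019,
      \]
      where the last step uses $d\le47$.
\end{enumerate}
In both cases $|\Delta|=E/2\ge0.002\,d-0.0095$.
\end{proof}

\section{Conclusion and future research}

The least number of triads in a KS system in~$\mathbb R^3$ lies between~11
and~16. The least number of vectors is still only known to lie between~25
and~31. We have not excluded systems of 25 vectors, but any such system must
have at least 11 triads, overlap at least~8, at least 33 links and at least 45
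orthogonal pairs.

Uijlen and Westerbaan~\cite{uw} asked for further restrictions on the graphs
that a search has to consider. The inequalities of Theorem~\ref{thm:main} are
restrictions of this kind. They hold for every number of vertices and can be
read off from the orthogonality graph. In a search that first lists the
possible arrangements of triads, as in~\cite{lg}, every arrangement with at
most ten triads can be discarded.

To reach 12 triads, a further idea is needed. If every slot had one end of
angle~$45$, we would have $|E_\sigma|\le|D_\sigma|=2\eps(45)-60$ with no saving
from Lemma~\ref{lem:tri}, and for eleven triads these bounds add up to
about~$184.8$. Our argument also uses the geometry of the real sphere, and it
gives no bound for complex systems.

\end{document}
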